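# Scalar Stochastic Gravitational-Wave Background from Core Collapse: Charge Balance and Bounds in Brans-Dicke Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scalar stochastic gravitational-wave background (SGWB) of stellar collapse in Brans-Dicke theory from the evolution of the scalar charge. The rest mass of the stellar envelope cancels from the radiation, and the signal is set by the difference between the baryon mass and the scalar charge of the remnant. We prove a sharp bound on this charge in full general relativity, together with bounds on the background that need no waveform. In the ground-based band the background is dominated by proto-neutron stars collapsing to black holes, with $(\omega_{\rm BD}+2)^2\Omega_{\rm S}(25\,{\rm Hz})\simeq1.0\times10^{-9}(Q_c/M_\odot)^2$, where $Q_c\sim1M_\odot$ is the charge of the last stable star. This is more than three orders of magnitude below the existing prediction of $2.8\times10^{-6}$. Even under generous assumptions it cannot exceed $2.8\times10^{-8}$. Below about 0.1 Hz we find a new regime with spectral index $5-12/k$, for a progenitor density $\rho\propto r^{-k}$. We also bound the enhancement from scalarization, and find that decihertz detectors are better suited to this background than ground-based ones.

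## I. Introduction

Since the first detection of gravitational waves (GWs) [1], searches for a stochastic background have improved steadily [2]. They also test gravity. Brans-Dicke (BD) theory [3] adds a transverse scalar polarization to the two of general relativity (GR), and cross-correlation can search for it [4,5]. Turning such a search into a bound on the coupling $\omega_{\rm BD}$ requires a predicted spectrum.

Du [6] recognized that spherical collapse should dominate the scalar SGWB, through the scalar memory [7], and obtained
$$(\omega_{\rm BD}+2)^2\,\Omega_{\rm S}(25\,{\rm Hz})=2.8\times10^{-6}.$$
That calculation assumes that the whole birth mass of a star, less any neutron star left behind, loses its scalar charge. It takes the time scale from the free fall of a body of compactness $0.1$, which is milliseconds.

Later work has treated compact binaries in BD theory [8], and supernovae in massive scalar-tensor theories, where the memory does not propagate [9]. De Giorgi and Jaeckel [10] computed a diffuse scalar background from black hole formation with realistic remnant masses. They release the field of the entire remnant suddenly and treat its energy as a free parameter. Simulations of single events [11,12] show bursts at core bounce and at black hole formation, the second being the stronger [12]. To our knowledge, the BD background has not been derived from the charge that a collapsing star actually loses.

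In this paper we supply that derivation. We find that ejecta keep their charge, and that only the proto-neutron star can lose its charge in milliseconds. These two facts change both the amplitude and the shape of the spectrum. We work to leading order in $1/\omega_{\rm BD}$. At that order the results of Secs. II and III are exact, while Sec. IV treats the envelope in the weak-field approximation. The numerical values depend on astrophysical inputs, which we state. We report no new simulations.

In Sec. II we relate the SGWB to the scalar charge and prove general bounds on it. In Sec. III we bound and evaluate the charge of a relativistic core. In Sec. IV we obtain the spectrum, and in Sec. V we extend the bounds to scalarized stars. Detectability is discussed in Sec. VI, and Sec. VII concludes. We set $c=1$.

## II. Scalar GW and Bounds on the SGWB

### A. Scalar GWs from an isolated source

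At leading order the metric and the matter evolve as in GR. The scalar strain $h_{\rm S}=-\delta\phi/\phi_0$ obeys [3,4]
$$\Box h_{\rm S}=-\frac{4\pi G}{\omega_{\rm BD}+2}\,T,\qquad h_{\rm S}\to-\frac{G\,Q(u,\mathbf n)}{(\omega_{\rm BD}+2)\,r},\tag{1}$$
where $T$ is the trace of the stress tensor, $u$ is retarded time and $\mathbf n$ is the direction to the observer. The second relation defines the scalar charge $Q$. For a static, weakly gravitating body it equals the mass.

The wave has energy density $(\omega_{\rm BD}+2)\dot h_{\rm S}^2/8\pi G$ [4,6]. Parseval's theorem then gives
$$\frac{dE_{\rm S}}{df}=\frac{G\,|F(f)|^2}{\omega_{\rm BD}+2},\qquad F(f)=\int\dot Q\,e^{2\pi ifu}\,du,\tag{2}$$
with an average over $\mathbf n$ understood.

### B. The scalar SGWB

As in Ref. [6], $\Omega_{\rm S}$ is the fractional energy density per logarithmic frequency divided by $\omega_{\rm BD}+2$. This is the quantity that detectors measure.

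Let $n$ be the comoving number density of all past events and $p(z)$ their normalized redshift distribution. In terms of the event rate $R_c$, we have $np(z)=R_c(z)/[(1+z)H(z)]$. Phinney's formula [13] becomes
$$\hat\Omega(f)\equiv(\omega_{\rm BD}+2)^2\Omega_{\rm S}=\frac{Gnf}{\rho_c}\int dz\,p(z)\,\big\langle|F((1+z)f)|^2\big\rangle.\tag{3}$$
Here $\rho_c$ is the critical density. The brackets average over progenitors, whose properties we take to be independent of $z$.

Three inequalities follow. First, $|F|$ is at most the total variation $V=\int|\dot Q|\,du$, so
$$\hat\Omega(f)\le\frac{Gnf}{\rho_c}\langle V^2\rangle.\tag{4}$$

Second, let $K=\int\dot Q^2du$ and $p_{\max}=\sup p(z)$. Change variable in Eq. (3) to $f_e=(1+z)f$, so that $f\,dz=df_e$, and use $\int_0^\infty|F|^2df_e=K/2$. This gives
$$\hat\Omega(f)\le\frac{Gn\,p_{\max}}{2\rho_c}\langle K\rangle\quad\text{for every }f.\tag{5}$$
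Redshift thus prevents a slow process from being loud at any frequency, however irregular its time dependence.

Third, $\hat\Omega^{1/2}$ is a weighted $L^2$ norm of $F$. For any split $\dot Q=\dot Q_p+\dot Q_s$ into a prompt and a slow part, the triangle inequality gives
$$\big|\hat\Omega^{1/2}-\hat\Omega_p^{1/2}\big|\le\hat\Omega_s^{1/2}.\tag{6}$$
We will apply Eq. (4) to the prompt part and Eq. (5) to the slow part.

Equation (4) is nearly saturated by a short monotonic step $\Delta Q$. Let $\tau^2$ be the variance of $u$ with weight $|\dot Q|$. Writing $|F|^2=\iint dQ\,dQ'\cos2\pi f(u-u')$ and using $1-x^2/2\le\cos x\le1$, we find
$$1-(2\pi f\tau)^2\le|F|^2/\Delta Q^2\le1.\tag{7}$$

## III. Scalar Charge of a Relativistic Core

### A. An exact identity and a sharp bound

In this section $G=1$. Consider a spherical spacetime, not necessarily static, with
$$ds^2=-N^2dt^2+y^{-2}dr^2+r^2d\Omega^2,\qquad y^2=1-2m/r>0.$$
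The matter lies within $r\le R$ and has total mass $M$. We define $b=N/y$, normalized to $b=1$ outside, and
$$Q_\star=-\int T\sqrt{-g}\,d^3x.$$
For a static star, Gauss's theorem applied to Eq. (1) shows that $Q_\star=Q$.

The Ricci scalar is $\mathcal R=\mathcal R_2-4\,\Box_2r/r+2(1-y^2)/r^2$, where
$$\mathcal R_2=\frac{2y}{N}\left[\partial_t\Big(\frac{\partial_ty^{-1}}{N}\Big)-(yN')'\right],\qquad\Box_2r=\frac yN(Ny)'.$$
Multiply by $r^2N/y$, and use $yy'=m/r^2-m'/r$ and $\partial_ty^{-1}=\dot m/(ry^3)$. The result is
$$\frac{r^2N}{y}\mathcal R=4bm'-2(r^2yN')'+2\,\partial_t\Big(\frac{r\dot m}{Ny^3}\Big).\tag{8}$$
Einstein's equations give $\mathcal R=-8\pi T$, and $r^2yN'=M$ in the exterior. Integrating over $r$, we obtain
$$Q_\star=Q_0+\frac{d}{dt}\int_0^R\frac{r\dot m}{Ny^3}\,dr,\qquad Q_0=2\int_0^Mb\,dm-M.\tag{9}$$
The last term vanishes in equilibrium and averages to zero over an oscillation. In the Newtonian limit $Q_0=M+2W$, where $W<0$ is the gravitational potential energy.

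Now assume only that the energy density $\epsilon=-T^t{}_t$ and the radial pressure $p_r=T^r{}_r$ are nonnegative. The field equations give $m'=4\pi r^2\epsilon$ and
$$(\ln b)'=\frac{4\pi r(\epsilon+p_r)}{y^2}\ge\frac{m'}{r-2m}\ge\frac{m'}{R-2m}.$$
Integrating from $r$ to $R$, we find
$$0<b\le\sqrt{\frac{R-2M}{R-2m}}.\tag{10}$$
With $Y=\sqrt{1-2M/R}$, this implies $0<\int b\,dm\le RY(1-Y)$. Since $M=R(1-Y^2)/2$,
$$-M<Q_0\le M\,\frac{3Y-1}{1+Y}=\frac R2(1-Y)(3Y-1)\le\frac R6.\tag{11}$$

This bound holds for any equation of state, entropy profile or tangential stress. It is sharp: a thin shell with $p_r=0$ at $r=R$ saturates Eq. (10), and the value $R/6$ is then reached at $Y=2/3$. For $M\le3M_\odot$ and $R\le25$ km, it gives $Q_0\le2.4M_\odot$.

### B. Stars in equilibrium

For a static perfect fluid, $Q_\star=\int(\epsilon-3p)N\,dV$, with $dV$ the proper volume element. Tolman's formula gives $M=\int(\epsilon+3p)N\,dV$. Hence $Q_\star+2M=3\int(\epsilon+p)N\,dV$.

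In an isentropic, barotropic star with rest-mass density $\rho_0$, hydrostatic equilibrium makes $(\epsilon+p)N/\rho_0$ constant. Its surface value is $Y$, so
$$Q_\star=3YM_B-2M,\tag{12}$$
where $M_B$ is the baryon mass. This is a convenient form of the known relation $Q_\star=M(1-2s)$, with $s$ the sensitivity [14,15]. It is relevant here because black holes form close to the maximum mass of a hot star of constant entropy [16].

Table I gives examples. For the cold stars we use $M_B/M=1+0.6\beta/(1-0.5\beta)$ with $\beta=M/R$ [17]. At $\beta=0.16$ and $0.22$, Eq. (12) then gives $Q_\star/M=0.73$ and $0.58$. Direct integration with six equations of state gives $0.71$ and $0.57$ [15].

**Table I.** Scalar charges of representative stars. Masses and charges are in $M_\odot$. The parameters of the hot star are illustrative.

| Star | $M$ | $R$ (km) | $M_B$ | $Q_\star$, Eq. (12) | Bound, Eq. (11) |
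|---|---|---|---|---|---|
| Cold, canonical | 1.4 | 12 | 1.56 | 0.99 | 1.11 |
| Cold, near maximum mass | 2.2 | 11 | 2.66 | 0.70 | 1.23 |
| Hot, near maximum mass | 2.3 | 20 | 2.5 | 1.49 | 1.82 |

## IV. Scalar SGWB from Stellar Core Collapse

### A. Scalar emission and the charge balance

We divide the star into a compact core and a spherical envelope. The core is much smaller than the wavelength, so we treat it as a point with baryon mass $M_B(t)$ and charge $Q_\star(t)$. We neglect wave tails, whose relative size $\sim4\pi^2GMf_e$ is a few per cent in the ground-based band.

The envelope is slow and weakly gravitating, but it may be far larger than the wavelength. We therefore keep retardation exactly. Let $\rho^*$ be its conserved rest-mass density, $\Pi$ its specific internal energy and $U$ the Newtonian potential. Its source term is
$$-T\sqrt{-g}=\rho^*\left(1+\Pi-\tfrac12v^2-U\right)-3p.$$
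Free neutrinos are traceless and do not contribute. We neglect the momentum they deposit in the envelope.

For any field $X$, define
$$[X]=\int d^3x\,X(u+\mathbf n\cdot\mathbf x,\mathbf x).$$
The retarded solution of Eq. (1) is then
$$Q=[\varrho]-D(u)+\big[\rho^*(\Pi-\tfrac12v^2-U)-3p\big].\tag{13}$$
Here $\varrho=\rho^*+M_B\,\delta^3(\mathbf x)$ is the total rest-mass density, and
$$D=M_B-Q_\star$$
is the *charge deficit* of the core.

We eliminate $[\varrho]$ with the conservation laws, as is usual for tensor radiation [18]. If $\partial_tX+\nabla\cdot\mathbf J=0$, integration by parts gives $\partial_u[X]=\partial_u[\mathbf n\cdot\mathbf J]$. Apply this first to mass and then to momentum. The momentum flux is
$$\tau^{ij}=\rho^*v^iv^j+p\,\delta^{ij}+\frac{1}{4\pi G}\Big(\partial_iU\partial_jU-\tfrac12\delta_{ij}|\nabla U|^2\Big),$$
with the self-field of the point omitted. The two steps give $[\varrho]={\rm const}+[n_in_j\tau^{ij}]$, and therefore
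$$Q(u)={\rm const}-D(u)+\delta Q,\qquad\delta Q=\big[n_in_j\tau^{ij}+\rho^*(\Pi-\tfrac12v^2-U)-3p\big].\tag{14}$$

The rest mass of the envelope has cancelled. What remains in $\delta Q$ is kinetic, internal and gravitational energy. Even $10^{52}$ erg amounts to only $0.006M_\odot$, so the waveform is essentially $-D(u)$.

For a supernova that leaves the canonical neutron star of Table I, the total memory is $D=0.57M_\odot$, whatever the mass of the ejecta. The value used in Ref. [6] ranges from $6.6M_\odot$ to $23.6M_\odot$.

A black hole has $Q_\star=0$ [19], so $D$ equals the baryon mass it has swallowed. That mass arrives slowly. The free-fall time $\frac\pi2\sqrt{r^3/2Gm}$ is 30 s for a $10M_\odot$ stellar core of radius $10^5$ km.

Simulations of collapse [12,16,20] show four stages, and Eq. (14) assigns a signal to each.

1. **Bounce.** Within milliseconds, $D$ rises by $Q_b\simeq2|W|$. This is about $0.1M_\odot$ for $|W|\sim10^{53}$ erg.
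2. **Accretion and cooling.** The deficit grows quasi-statically over tenths of a second or longer.
3. **Black hole formation.** If the core loses stability, at a time $t_c\sim1$ s, then $D$ jumps within about a millisecond. The jump is $Q_c$, the charge of the last stable star, which obeys Eq. (11).
4. **Accretion onto the black hole.** Here $\dot D=\dot M_B$, which is of order $1M_\odot\,{\rm s}^{-1}$ at first and then declines.

Stages 1 and 3 make up the prompt part. Their net steps are fixed by the states on either side, so we do not need to solve the strong-field dynamics.

### B. Scalar SGWB in the ground-based band

We keep the stellar population of Ref. [6]. It has a Salpeter mass function on $0.1$–$100M_\odot$, with neutron stars forming from $8$–$25M_\odot$ and black holes from $25$–$100M_\odot$. With the star formation history of Ref. [21], the Appendix gives $n_{\rm BH}=1.1\times10^6\,{\rm Mpc}^{-3}$, $n_{\rm NS}=4.3\,n_{\rm BH}$ and $p_{\max}=0.44$. We define
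$$\mathcal A=\frac{Gn_{\rm BH}M_\odot^2}{\rho_c}=4.0\times10^{-11}\ {\rm s}.\tag{15}$$

As a check, inserting the steps assumed in Ref. [6] into Eq. (3) gives $2.9\times10^{-6}$ at 25 Hz. The difference found below therefore comes from the emission and not from the population.

The two prompt steps interfere through a factor $\cos[2\pi f(1+z)t_c]$, which averages away when $ft_c\gg1$. Equation (3) then gives our main result,
$$\boxed{\;\hat\Omega(f)\simeq1.0\times10^{-9}\,\Big(\frac{f}{25\,{\rm Hz}}\Big)\,\frac{\langle Q_c^2\rangle+5.3\,\langle Q_b^2\rangle}{M_\odot^2}\;}\tag{16}$$
Our *Baseline* model takes $Q_c=1M_\odot$ and $Q_b=0.1M_\odot$. The range $Q_c=0.7$–$1.5M_\odot$ of Table I corresponds to $\hat\Omega(25\,{\rm Hz})=(0.5$–$2.3)\times10^{-9}$.

Section II controls the two corrections to Eq. (16).

*Finite duration.* The population has $\langle(1+z)^2\rangle=7.5$. By Eq. (7), monotonic steps with $\tau\le1$ ms lose less than 20% of their power at 25 Hz.

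*The slow part.* Equation (5) gives
$$\hat\Omega_s\le8.8\times10^{-12}\;\frac{\langle K\rangle_{\rm BH}+4.3\,\langle K\rangle_{\rm NS}}{M_\odot^2\,{\rm s}^{-1}}.\tag{17}$$
The accretion history of Sec. IV C contributes $K\simeq5M_\odot^2\,{\rm s}^{-1}$, and stage 2 brings the numerator to about $10M_\odot^2\,{\rm s}^{-1}$. By Eq. (6), the Baseline $\hat\Omega^{1/2}$ at 25 Hz then changes by less than 30%, however irregular the accretion is.

We can also dispense with any waveform model. The *Ceiling* model assumes only the following.

- The prompt variation of $Q$ at bounce is at most $0.6M_\odot$. This is the entire deficit of a cold neutron star.
- The prompt variation at black hole formation is at most $3M_\odot$. This exceeds the $2.4M_\odot$ allowed by Eq. (11), leaving room for overshoot.
- At all other times $|\dot Q|\le5M_\odot\,{\rm s}^{-1}$. The slow variation is at most $1M_\odot$ for a neutron star, and at most the full birth mass for a black hole, which averages $44M_\odot$.

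Equation (4) then gives $\hat\Omega_p\le(3.6^2+4.3\times0.6^2)\,\mathcal Af$. Since $K\le V\max|\dot Q|$, Eq. (17) gives $\hat\Omega_s\le2.1\times10^{-9}$. Combining them with Eq. (6), we obtain, at all frequencies,
$$\hat\Omega^{1/2}\le1.21\times10^{-4}\Big(\frac f{25\,{\rm Hz}}\Big)^{1/2}+0.46\times10^{-4}.\tag{18}$$
In particular,
$$\hat\Omega(25\,{\rm Hz})\le2.8\times10^{-8}.$$

This is a factor of 100 below Ref. [6]. To reach the earlier value, the prompt part alone would need $53M_\odot$ per black hole. The slow part alone would need accretion at $7\times10^3M_\odot\,{\rm s}^{-1}$. Collapse still exceeds the binary neutron star contribution of Ref. [6], $7.1\times10^{-11}$, but in the Baseline only by a factor of about 15.

### C. The spectrum at low frequencies

Let accretion end at $t_{\rm end}$. For $2\pi f_et_{\rm end}\ll1$, we have $|F|\to D_\infty$, the final deficit. Equation (3) becomes a census of remnants,
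$$\hat\Omega=\frac{Gf}{\rho_c}\Big(n_{\rm BH}\langle M_B^2\rangle_{\rm BH}+n_{\rm NS}\langle D_\infty^2\rangle_{\rm NS}\Big).\tag{19}$$
The full black hole mass enters only in this regime, at millihertz frequencies and below.

Between this regime and that of Eq. (16), the spectrum traces the progenitor. Suppose that $\rho\propto r^{-k}$ with $2<k<3$, and that each shell arrives after a fixed multiple of its free-fall time. Then $m\propto r^{3-k}$ and $t\propto r^{k/2}$, so
$$M_B(t)=M_1(t/t_c)^\nu,\qquad\nu=2(3-k)/k\in(0,1).$$
If $D$ followed this law at all $t>0$, its transform would have modulus $\Gamma(1+\nu)M_1(2\pi f_et_c)^{-\nu}$.

The true $D$ differs from this law at early and late times. For $t<t_c$ both functions lie between $0$ and $M_1$, so integration by parts bounds the error in $F$ by $2\pi f_et_cM_1$. The cutoff at $t_{\rm end}$ changes $F$ by at most $\dot M_B(t_{\rm end})/\pi f_e$, because $\dot M_B$ is decreasing. Both errors are relatively small when $t_{\rm end}^{-1}\ll2\pi f_e\ll t_c^{-1}$. In that window the black holes contribute
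$$\hat\Omega=\mathcal Af\,\Gamma(1+\nu)^2\,\frac{M_1^2}{M_\odot^2}\,\frac{\langle(1+z)^{-2\nu}\rangle}{(2\pi ft_c)^{2\nu}}\;\propto\;f^{\,5-12/k}.\tag{20}$$

The spectrum is therefore not a single power law. It has two branches proportional to $f$, joined by a shallower one whose index measures the density slope of the progenitor.

For example, take $k=2.4$, $M_1=2.5M_\odot$, $t_c=1$ s and $t_{\rm end}=30$ s. The middle branch is flat, at $\hat\Omega\simeq1.5\times10^{-11}$, and meets Eq. (16) near 0.4 Hz. Stage 4 contributes $K=(M_1^2/4t_c)\ln(t_{\rm end}/t_c)\simeq5M_\odot^2\,{\rm s}^{-1}$, the value used above.

### D. Model dependence

(i) *Star formation.* Equation (16) depends only on the total number of events, and not on when they occurred.

(ii) *Black hole threshold.* Lowering the threshold from $25M_\odot$ to $15M_\odot$ multiplies $n_{\rm BH}$ by 2.2.

(iii) *Upper mass limit.* Raising the limit to $200M_\odot$ multiplies $n_{\rm BH}$ by 1.09.

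(iv) *Asphericity.* Different multipoles add incoherently in Eq. (2). For a slow source with trace-free quadrupole $I_{ij}$, the charge contains $\frac12n_in_j\ddot I_{ij}$. The scalar power is then $G\dddot I_{ij}\dddot I_{ij}/[60(\omega_{\rm BD}+2)]$, compared with $G\dddot I_{ij}\dddot I_{ij}/5$ in tensor waves. The quadrupole adds one twelfth of the tensor collapse background to $\hat\Omega$. This is negligible for the value $2\times10^{-12}$ quoted in Ref. [6].

(v) *Very massive stars.* Stars above the pair-instability gap can have far heavier collapsing cores. They lie outside the population considered here and in Ref. [6], and Eq. (18) does not cover them. One prompt step of $30M_\odot$ per thousand black holes would roughly double the Baseline.

## V. Scalar SGWB from Scalarized Stars

Reference [6] suggested that scalarization [22] could raise the background by several orders of magnitude, and left the question open. The bounds of Sec. II apply to any massless theory with a coupling function $\omega(\phi)$, because they use only the asymptotic field. We assume that the cosmological value of $\phi$ is nearly constant, and write $\omega_0=\omega(\phi_0)$.

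Let $q$ be the Einstein-frame charge, which is at most of the order of the stellar mass in the scalarized solutions of Ref. [22]. Comparing the strain with Eq. (1) gives $|Q|=\sqrt{2\omega_0+3}\,|q|$. We now include all collapses and impose the Cassini bound $\omega_0>4\times10^4$ [23]. With $V_q=\int|\dot q|\,du$, Eq. (4) gives
$$\Omega_{\rm S}\le\frac{2Gnf\langle V_q^2\rangle}{(\omega_0+2)\rho_c}\le2.7\times10^{-13}\Big(\frac f{25\,{\rm Hz}}\Big)\frac{\langle V_q^2\rangle}{M_\odot^2}.\tag{21}$$

The scalar energy emitted per event is $E_{\rm S}=GK/[2(\omega_0+2)]$. Equation (5) therefore gives, at every frequency,
$$\Omega_{\rm S}\le\frac{n\,p_{\max}\langle E_{\rm S}\rangle}{(\omega_0+2)\rho_c}\le4.8\times10^{-10}\,\frac{\langle E_{\rm S}\rangle}{M_\odot}.\tag{22}$$

Scalarization can remove one of the two factors of $1/\omega_0$. The other is the coupling of the wave to the detector, and it remains for every coupling function.

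## VI. Detectability

For two detectors with noise spectrum $P(f)$ and scalar overlap reduction function $\gamma_{\rm S}$, observing for a time $T_{\rm obs}$ gives [5,6]
$$\text{SNR}=\frac{3H_0^2}{10\pi^2}\sqrt{2T_{\rm obs}}\left(\int df\,\frac{\gamma_{\rm S}^2\Omega_{\rm S}^2}{f^6P^2}\right)^{1/2}.\tag{23}$$
We require ${\rm SNR}=3$ in five years.

Reference [6] found that the Einstein Telescope (ET) reaches $\omega_{\rm BD}=264$. This corresponds to $\Omega_{\rm S}(25\,{\rm Hz})\simeq4\times10^{-11}$. We rescale that result, ignoring the difference in spectral shape above 40 Hz.

The reach becomes $\omega_{\rm BD}\sim3$ for the Baseline and $\omega_{\rm BD}\sim25$ for the Ceiling. The expansion in $1/\omega_{\rm BD}$ is only indicative at the first of these values, but neither is a useful constraint. By Eq. (21), scalarization would need an rms charge variation of order $10M_\odot$ per collapse to be visible to ET.

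Prospects are better near 0.2 Hz. For a pair of Big Bang Observer (BBO) interferometers, the noise of Ref. [24] is
$$P=P_0\big[1+(f_0/f)^4\big],\qquad P_0=3.2\times10^{-49}\,{\rm Hz}^{-1},\quad f_0=0.232\,{\rm Hz}.$$
The Appendix shows that $\gamma_{\rm S}=1/8$. For $\Omega_{\rm S}=Af$, we use $\int_0^\infty x^4(1+x^4)^{-2}dx=\pi/(8\sqrt2)$ to obtain
$$\text{SNR}=\frac{3H_0^2}{10\pi^2}\sqrt{2T_{\rm obs}}\;\frac{A}{8P_0}\left(\frac{\pi}{8\sqrt2\,f_0^3}\right)^{1/2}=5.1\times10^{15}\,\frac{A}{1\,{\rm s}}.\tag{24}$$

The jump at black hole formation alone then gives a reach of $\omega_{\rm BD}+2\simeq260\,Q_c/M_\odot$. This is about fifty times the corrected reach of ET. It is an estimate, because the slow part is of comparable size in this band.

For scalarization, suppose that a population as numerous as the black holes undergoes a step $\Delta q$ that is not reversed within about a second. Equation (24) then gives a reach of $\omega_0\simeq1.4\times10^5(\Delta q/M_\odot)^2$. This passes the Cassini bound for $\Delta q\gtrsim0.55M_\odot$.

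Both BBO figures are limited by instrument noise only. Compact binaries must be subtracted, and supernova neutrino memory adds a tensor foreground [25]. Separating the polarizations would lower the sensitivity further [26].

**Table II.** The collapse background and the largest detectable $\omega_{\rm BD}$.

| Model | $\hat\Omega(25\,{\rm Hz})$ | ET | BBO |
|---|---|---|---|
| Ref. [6] | $2.8\times10^{-6}$ | 264 | not considered |
| Ceiling | $\le2.8\times10^{-8}$ | $\lesssim25$ | not evaluated |
| Baseline | $1\times10^{-9}$ | $\sim3$ | $\sim260$ |

## VII. Conclusions and Discussions

The scalar wave from a collapsing star records the charge deficit $M_B-Q_\star$ of its remnant. The part of this deficit that appears within milliseconds is limited by the structure of a relativistic star, through Eq. (11), and not by the mass of the progenitor.

The resulting background is $(\omega_{\rm BD}+2)^2\Omega_{\rm S}(25\,{\rm Hz})\simeq10^{-9}$. It is uncertain by a factor of a few through $Q_c$ and the number of black holes. Under the three assumptions of the Ceiling model, it lies at least a factor of 100 below the earlier prediction, whatever the waveform. At lower frequencies the spectrum measures the density profile of the progenitors and the second moment of the black hole mass function.

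Ground-based detectors will not usefully constrain BD theory with this background. Scalarization with charges of the order of a stellar mass does not make it visible to them either. Decihertz detectors are more promising, particularly for scalarized cores.

Two calculations would sharpen these results. One is to evaluate $Q_c$ from Eq. (9) on existing GR simulations of failed supernovae, which requires no scalar-field evolution. The other is to include stars above the pair-instability gap.

## Appendix: Population Integrals and Overlap Reduction Function

We use $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_M=0.3$ and $\Omega_\Lambda=0.7$. Then $\rho_c=1.36\times10^{11}M_\odot\,{\rm Mpc}^{-3}$ and $H_0^{-1}=13.97$ Gyr. With $x=1+z$, the star formation rate is [21]
$$\dot\rho_*=\frac{0.015\,x^{2.7}}{1+(x/2.9)^{5.6}}\ M_\odot\,{\rm yr^{-1}Mpc^{-3}}.$$
The total mass formed is $\rho_*=H_0^{-1}\int w\,d\ln x$, where $w=\dot\rho_*H_0/H$. At $\ln x=0,0.2,\dots,2.4$, the values of $10^3w$ are

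$$15.0,\ 22.9,\ 33.1,\ 44.5,\ 53.0,\ 50.7,\ 35.8,\ 19.2,\ 8.8,\ 3.8,\ 1.6,\ 0.7,\ 0.3.$$

The trapezoidal rule gives $\int w\,d\ln x=0.0563$, so $\rho_*=7.9\times10^8M_\odot\,{\rm Mpc}^{-3}$. The distribution $p(z)=w/(0.0563\,x)$ peaks at $0.44$ near $z=1$. It has $\langle x^2\rangle=7.5$ and $\langle x^{-1}\rangle=0.47$.

In solar units, the mass-function integrals are
$$\int_{0.1}^{100}m^{-1.35}dm=5.83,\qquad\int_8^{25}m^{-2.35}dm=0.0351,\qquad\int_{25}^{100}m^{-2.35}dm=0.00813.$$
These give the number densities of Sec. IV B. For the check against Ref. [6],
$$\int_8^{25}(m-1.4)^2m^{-2.35}dm+\int_{25}^{100}m^{-0.35}dm=23.6.$$
Dividing by 5.83 and multiplying by $GM_\odot f\rho_*/\rho_c$ gives $2.9\times10^{-6}$ at 25 Hz.

A detector with trace-free tensor $d_{ij}$ has scalar response $-d_{ij}n_in_j$. The mean square of this response over the sphere is $\frac2{15}d_{ij}d_{ij}$. For arms at $60^\circ$, $d_{ij}d_{ij}=3/8$. The two BBO interferometers share the same $d_{ij}$, so in the normalization of Ref. [6],
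$$\gamma_{\rm S}=\frac5{8\pi}\cdot4\pi\cdot\frac2{15}\cdot\frac38=\frac18.$$
This long-wavelength value holds below about 1 Hz. Higher frequencies contribute less than 2% of the integral in Eq. (23).
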